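\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gr}{\mathrm{Gr}_{n,k}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
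\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\de}{\,\mathrm{d}}

\begin{document}

\title[Subspaces and shapes without measure classification]{Rational subspaces and their shapes\\ without measure classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka, Musso and Wieser showed that, under congruence conditions, the rational
subspaces of a given large discriminant equidistribute in the Grassmannian jointly
with the shapes of the integer lattices in the subspace and in its orthogonal
complement. We give a short proof. It needs neither Ratner's theorems, nor
linearization, nor a uniform spectral gap. Their place is taken by one shearing
argument, which rests on the Mautner phenomenon and a maximal inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of a theorem of Aka, Musso and Wieser \cite{AMW} on
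the distribution of rational subspaces and of the two lattices that each of them
determines.

Fix a positive definite quadratic form $Q$ on $\Q^n$ whose bilinear form
$\langle\cdot,\cdot\rangle$ is integral on $\Z^n$. The discriminant $\disc(M)$ of a
lattice $M$ is the determinant of a Gram matrix, and we put $\Delta=\disc(\Z^n)$.
For a rational subspace $L$ let $L(\Z)=L\cap\Z^n$, and let
\[
\cH(D)=\{L\in\Gr(\Q):\disc(L(\Z))=D\},
\]
where $\Gr$ is the Grassmannian of $k$-dimensional subspaces. The \emph{shape}
$[M]$ of a lattice of rank $d$ is its similarity class, a point of
\[
\cS_d=\mathrm{O}_d(\R)\backslash\mathrm{PGL}_d(\R)/\mathrm{PGL}_d(\Z).
\]
We give $\cS_d$ its Haar probability measure and $\Gr(\R)$ its
$\SO_Q(\R)$-invariant one. The $d$-power free part $D^{[d]}$ of $D$ is the quotient
of $D$ by the largest $d$-th power dividing it.

\begin{Thm}[Equidistribution of subspaces and shapes]\label{thm:main}
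Let $n\geq5$ and $k_0=\min(k,n-k)\geq2$, and let $p\nmid\Delta$ be an odd prime.
Let $D_i$ be positive integers with $D_i^{[k_0]}\to\infty$ and
$\cH(D_i)\neq\emptyset$. Suppose that
\begin{itemize}
\item $p\nmid D_i$ if $k_0\leq4$,
\item $-D_i$ is a square modulo $p$ if $k=2$, and $-D_i\Delta$ is a square modulo
$p$ if $n-k=2$.
\end{itemize}
Then the sets
\[
\{(L,[L(\Z)],[L^\perp(\Z)]):L\in\cH(D_i)\}
\]
equidistribute in $\Gr(\R)\times\cS_k\times\cS_{n-k}$ as $i\to\infty$.
\end{Thm}

This is \cite[Thm.~1.4]{AMW}, with both orders of $k$ and $n-k$ written out. The
pairs $(k,n)=(2,5),(3,5),(3,6)$, which that statement omits, need no extra work. We
do not treat the refinement to moduli of basis extensions in \cite[Thm.~1.11]{AMW}.

\begin{remark}[Earlier work]
Lines were studied by Aka, Einsiedler and Shapira \cite{AES1,AES2}, and planes in
four-space in \cite{AEW,AAW}. The proof in \cite{AMW} applies a theorem of Gorodnik
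and Oh \cite{GO}. That theorem extends the one of Mozes and Shah \cite{MS}, and it
depends on the classification of measures invariant under unipotents \cite{Ra,MT}
and on linearization. For semisimple acting groups the classification is easier
\cite{Ei}. Einsiedler, Margulis and Venkatesh \cite[\S2]{EMV} then replace
linearization by property $(\tau)$, a deep fact about automorphic forms. The
effective adelic theorems of \cite{EMMV,ELMW}, which need no splitting condition,
develop that route. We use none of these results.
\end{remark}

\begin{remark}[The main idea]
Let $H$ be a noncompact $p$-adic spin group and $U<H$ a unipotent subgroup. Suppose
that $H$-invariant measures on distinct adelic orbits converge to $\mu$. By the
Mautner phenomenon, $\mu$-almost every point is $U$-generic for an $H$-invariant
measure. Let $B$ be the set where this measure has no invariance transversal to
$H$. Small transversal translates of $B$ that commute with $U$ contain no such
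generic point, so together they form a null set. But $U$ shears the points of the
$i$-th orbit that lie near $B$ towards this null set for a fixed fraction of the
time. The maximal inequality then forces $\mu(B)=0$.

This is Proposition~\ref{prop:key}. The shearing is that of Margulis and Ratner,
and its pairing with the Mautner phenomenon follows \cite{Ei,EMV}. The step that
appears to be new is the use of the null set, which does the work of measure
classification and linearization at once. It treats $k=2$ together with $k\geq3$,
so intermediate subgroups and short vectors need no discussion.
\end{remark}

\begin{remark}[On the power assumption]
In \cite{AMW} the $d$-power free part is also described as the largest $d$-power
free divisor. The two notions differ. We use the customary one, which is what the
argument in \cite{AMW} requires. With the other one the theorem is false, as
Appendix~\ref{app} shows.
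\end{remark}

\subsection{Organization of the paper}
Part~1 is dynamical. We prove the main proposition in \S\ref{sec:limits} and apply
it to shapes in \S\ref{sec:shapes} and to subspaces in \S\ref{sec:subspaces}.
Part~2 is arithmetic. We compare discriminants in \S\ref{sec:disc} and deduce
Theorem~\ref{thm:main} in \S\ref{sec:proof}.

\subsection{Notation}
The odd prime $p$ is fixed throughout. Haar probability measures are denoted by
$m$.

\subsubsection{Quadratic forms}
Let $M$ be a lattice of rank $d$ in a positive definite rational quadratic space
$V$. Let $c(M)>0$ generate the group spanned by the entries of a Gram matrix, and
put $\delta(M)=\disc(M)/c(M)^d$. Scaling the form does not change $\delta(M)$.
Adelic matrices act on lattices through their completions, and adelic isometries
preserve $\disc$, $c$ and $\delta$.

For $d\geq2$ the space $X_V=\Spin_V(\A)/\Spin_V(\Q)$ is compact, and $\mathrm{d}h$
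denotes its Haar probability measure. We identify $\Lie(\Spin_V)$ with $\wedge^2V$,
where $(v\wedge w)x=\langle w,x\rangle v-\langle v,x\rangle w$. For a
non-degenerate subspace $L$, the groups $\Spin_L$ and $\Spin_{L^\perp}$ are
commuting subgroups of $\Spin_V$.

\subsubsection{Ambient groups}
The group $\G$ is either $\SL_d$ with $d\geq3$ or $\Spin_Q$. We write
\[
G=\G(\Q_p),\qquad \fg=\Lie(G),\qquad \G(\A)=G\times G',\qquad X=\G(\A)/\G(\Q).
\]
By strong approximation \cite[Thm.~7.12]{PR}, $m$ is the only $G$-invariant
probability measure on $X$. By the Howe--Moore theorem \cite{HM}, the matrix
coefficients of a unitary representation of $G$ without invariant vectors vanish at
infinity. So $G$ acts mixingly on $(X,m)$. Moreover an unbounded open subgroup
$S<G$ equals $G$, as one sees from $\ell^2(G/S)$. Recall also that closed subgroups
of $G$ are $p$-adic Lie groups.

\subsubsection{Binary forms}
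When $k_0=2$ we need Linnik's theorem on CM points \cite{Li} for a genus, on which
\cite[\S4.2]{AMW} also relies. See \cite[\S7]{Wi} for a proof, and \cite{Du} for
the analytic approach to Linnik's problems.

\begin{Thm}[Linnik]\label{thm:linnik}
Let $M_i$ be lattices in positive definite rational planes $V_i$. Suppose that
$\delta(M_i)\to\infty$ and that $-\delta(M_i)$ is a non-zero square modulo $p$.
Then the genus of $M_i$ equidistributes in $\cS_2$. That is, the law of
$[t^{-1}M_i]$ for Haar-random $t\in\SO_{V_i}(\A)/\SO_{V_i}(\Q)$ converges to $m$.
\end{Thm}

\part{Homogeneous results}

\section{Limits of invariant measures}\label{sec:limits}

\subsection{The acting group}
Let $W$ be a non-degenerate isotropic quadratic space over $\Q_p$ of dimension at
least $3$. Let $H<G$ be the image of $\Spin_W(\Q_p)$ in one of two situations.
\begin{itemize}
\item[(A)] $\G=\SL_d$ and $W=\Q_p^d$ with a form $q_0$. We put $Z=G'$ and $\fz=0$,
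and let $\fr$ be the space of traceless self-adjoint matrices.
\item[(B)] $\G=\Spin_Q$ and $W=E^\perp$, where $E\subset\Q_p^n$ is non-degenerate
of dimension at least $2$. We put $Z=\Spin_E(\Q_p)\times G'$, $\fz=\wedge^2E$ and
$\fr=E\wedge W$.
\end{itemize}
In both cases $Z$ commutes with $H$, and $\fg=\fh\oplus\fz\oplus\fr$ with
$\fh=\Lie(H)$. The representation $\fr$ of $H$ is a sum of copies of one
non-trivial absolutely irreducible representation. The space $\fh+\fr$ generates
$\fg$ as a Lie algebra, so a closed subgroup containing $H$ whose Lie algebra
contains $\fr$ is open and unbounded. Hence, for an $H$-invariant probability
measure $\nu$ on $X$,
\begin{equation}\label{eq:haar}
\fr\subset\Lie(\mathrm{Stab}_G(\nu))\quad\Longrightarrow\quad\nu=m.
\end{equation}

Choose orthogonal vectors $e,e'\in W$, with $e\neq0$ isotropic and $e'$
anisotropic. The nilpotent element $N=e\wedge e'$ lies in no proper ideal of $\fh$.
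Put $u(t)=\exp(tN)$ and $U=u(\Q_p)$. The Mautner phenomenon
\cite[Ch.~II, \S3]{Ma} says that in a unitary representation of $H$ every $U$-fixed
vector is $H$-fixed. Fix a compact open subgroup $K<H$. We equip $K$ and the groups
$U_j=\{u(t):|t|\leq p^j\}$ with their Haar probability measures.

\begin{Lem}\label{lem:growth}
Let $\mathcal V$ be a sum of copies of a non-trivial irreducible algebraic
representation of $\Spin_W$. Let $l\geq1$ be maximal with $N^l\neq0$ on
$\mathcal V$. Then
\begin{equation}\label{eq:poly}
u(t)\kappa w=\frac{t^l}{l!}N^l\kappa w+O(|t|^{l-1}\|w\|)
\qquad(|t|\geq1,\ \kappa\in K,\ w\in\mathcal V).
\end{equation}
For every $\eta>0$ there is $c>0$ such that each $w\in\mathcal V$ satisfies
$\|N^l\kappa w\|\geq c\|w\|$ for all $\kappa\in K$ outside a set of measure $\eta$.
\end{Lem}

\begin{proof}
The first claim is the exponential series. If $w\neq0$, the span of its orbit
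contains a copy of the irreducible representation. So $\kappa\mapsto N^l\kappa w$
is a non-zero regular map on a connected group, and its zeros form a null set in
$K$. Thus some $c$ works for $w$, and $c/2$ works near $w$. Now use the compactness
of $\mathbb P(\mathcal V)$.
\end{proof}

\subsection{Generic points}
Call $x\in X$ \emph{generic} if the uniform measures on $U_jx$ converge to an
$H$-invariant probability measure $\nu_x$. In that case let $\fs_x$ be the Lie
algebra of the stabilizer of $\nu_x$ in $G$.

Let $\mu$ be an $H$-invariant probability measure. The averages over the increasing
compact groups $U_j$ form a reverse martingale. They converge almost everywhere to
the projection onto the $U$-invariant functions, which by Mautner is the projection
onto the $H$-invariant functions. Therefore almost every point is generic,
$\mu=\int\nu_x\de\mu(x)$, and $\nu_{hx}=\nu_x$ almost everywhere for each $h\in H$.

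For a Borel set $A\subset X$, let $A^*$ consist of the points $x$ such that, for
some $j\geq0$,
\[
\{(u,\kappa)\in U_j\times K:u\kappa x\in A\}\quad\text{has measure at least }1/6.
\]
The set $A^*$ is $K$-invariant. Every finite $H$-invariant measure $\lambda$
satisfies
\begin{equation}\label{eq:max}
\lambda(A^*)\leq144\,\lambda(A).
\end{equation}
Indeed, by Doob's inequality the supremum of the $U_j$-averages of $1_A$ has
$L^2$-norm at most $2\lambda(A)^{1/2}$. Averaging over $K$ does not increase this
norm, and Chebyshev's inequality gives \eqref{eq:max}.

\subsection{Transversal invariance}

\begin{Prop}\label{prop:key}
Let $\mu_i$ be $H$-invariant probability measures carried by compact $H$-invariant
sets $Y_i\subset X$, and suppose that they converge to a probability measure $\mu$.
Assume:
\begin{itemize}
\item[$(*)$] If $x\in X$ and $z_i\to1$ in $Z$, then $z_ix\in Y_i$ for only finitely
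many $i$.
\end{itemize}
Then $\fs_x\cap\fr\neq0$ for $\mu$-almost every $x$.
\end{Prop}

\begin{proof}
Let $B$ be the Borel set of generic points with $\fs_x\cap\fr=0$. Suppose that
$\theta=\mu(B)>0$.

\textsc{Step 1: translates of $B$.}
For $x\in B$ we have $\fs_x\subset\fh\oplus\fz$. Indeed, $\fs_x$ is an
$H$-invariant space containing $\fh$, and $\fz$ and $\fr$ have no common
constituent.

Let $\xi$ run over a basis of $\fh$, and let $w\in\fr$ be small. The
$\fr$-component of $\Ad(\exp(-w))\xi$ is $[\xi,w]+O(\|w\|^2)$. Also
$\max_\xi\|[\xi,w]\|\gg\|w\|$, since $\fr$ has no fixed vectors. So there is
$\rho>0$ such that $\Ad(\exp(-w))\fh\not\subset\fh\oplus\fz$ whenever
$0<\|w\|\leq\rho$.

Take such a $w$ with $[N,w]=0$, and let $x\in B$. We claim that \emph{$\exp(w)x$ is
not generic}. Since $\exp(w)$ commutes with $U$, the averages at this point
converge to $\exp(w)\nu_x$. If that measure were $H$-invariant, then $\fs_x$ would
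contain $\Ad(\exp(-w))\fh$, which is impossible.

\textsc{Step 2: shearing.}
Apply Lemma~\ref{lem:growth} to $\fr$ with $\eta=1/2$. For some $0<c_1<c_2$ and
every $r\in\fr$, the vector $\mathrm{ad}(N)^l\Ad(\kappa)r/l!$ has norm between
$c_1\|r\|$ and $c_2\|r\|$ for at least half of all $\kappa\in K$. This vector
commutes with $N$. Consider the compact set
\[
\Sigma=\{w\in\fr:[N,w]=0,\ p^{-l}c_1c_2^{-1}\rho\leq\|w\|\leq\rho\}.
\]
For $r\neq0$ let $j=j(r)$ be the largest integer with $c_2p^{jl}\|r\|\leq\rho$.
Then $j\to\infty$ as $r\to0$. The elements $u(t)$ with $|t|=p^j$ make up at least
two thirds of $U_j$. By \eqref{eq:poly}, we obtain for small $r\neq0$ that
\begin{equation}\label{eq:shear}
\Ad(u\kappa)r\in\Sigma+O(p^{-j})
\quad\text{on a subset of $U_j\times K$ of measure at least $1/3$.}
\end{equation}

\textsc{Step 3: choice of points.}
Choose a compact set $C\subset B$ with $144\,\mu(B\setminus C)<\theta/2$. The
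measure $\mu|_B$ is $H$-invariant. Applying \eqref{eq:max} to it shows that
$B_0=B\setminus(X\setminus C)^*$ has $\mu(B_0)>\theta/2$.

By Step~1 the compact set $\exp(\Sigma)C$ contains no generic point, so it is
$\mu$-null. Choose an open neighborhood $O$ of it with
$144\,\mu(\overline O)<\theta/2$. By \eqref{eq:max}, we have $\mu_i(O^*)<\theta/2$
for large $i$. Hence the decreasing closed sets
\[
\overline{\textstyle\bigcup_{i\geq i_0}(Y_i\setminus O^*)}\qquad(i_0\geq1)
\]
all have $\mu$-measure at least $1-\theta/2$, and their intersection meets $B_0$.
Along a subsequence we thus find points $y_i\in Y_i\setminus O^*$ converging to
some $x\in B_0$.

\textsc{Step 4: the contradiction.}
Since $\fg=\fh\oplus\fz\oplus\fr$, we can write $y_i=\kappa_iz_i\exp(r_i)x$ with
$\kappa_i\in K$, $z_i\to1$ in $Z$ and $r_i\to0$ in $\fr$. The set
$Y_i\setminus O^*$ is $K$-invariant, so we may take $\kappa_i=1$. By $(*)$, we have
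$r_i\neq0$ for large $i$. For $(u,\kappa)\in U_{j(r_i)}\times K$,
\[
u\kappa y_i=z_i\exp(\Ad(u\kappa)r_i)\,u\kappa x.
\]
Since $x\in B_0$, the point $u\kappa x$ lies in $C$ outside a set of measure less
than $1/6$. Together with \eqref{eq:shear}, this shows that for large $i$ we have
$u\kappa y_i\in O$ on a set of measure at least $1/3-1/6$. So $y_i\in O^*$, a
contradiction.
\end{proof}

\subsection{Translates}
Orbits that degenerate at $p$ are handled by Margulis's thickening argument, in the
form familiar from \cite{EM,BO}.

\begin{Lem}\label{lem:thick}
Let $S<G$ be a closed subgroup and $\fp\subset\fg$ a subspace with
$\fp+\Lie(S)=\fg$. Let $b_i\to\infty$ in $G$, with $\Ad(b_i)|_\fp$ uniformly
bounded. If $(\mu_i)$ is a tight sequence of $S$-invariant probability measures on
$X$, then $b_i\mu_i\to m$.
\end{Lem}

\begin{proof}
Let $f\in C_c(X)$ and $\varepsilon>0$. Every $g\in\G(\A)$ near $1$ has the form
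$g'\exp(\xi)s$ with $g'\in G'$ near $1$, $\xi\in\fp$ small and $s\in S$. Then
$b_ig\mu_i=g'\exp(\Ad(b_i)\xi)\,b_i\mu_i$. By uniform continuity there is a
neighborhood of $1$ on which $|b_ig\mu_i(f)-b_i\mu_i(f)|<\varepsilon$ for all $i$.
Let $\omega$ be a continuous compactly supported probability density on this
neighborhood. Then
\[
\Big|b_i\mu_i(f)-\int_X\int f(b_igx)\,\omega(g)\de g\de\mu_i(x)\Big|\leq\varepsilon.
\]
The image of $\omega(g)\de g$ under $g\mapsto gx$ has a density in $L^1(m)$ that
depends continuously on $x$. By mixing, the inner integral therefore tends to
$m(f)$ uniformly on compact sets. Tightness completes the proof.
\end{proof}

\begin{Cor}\label{cor:horo}
Let $\G=\Spin_Q$ and let $R\subset\Q_p^n$ be a non-zero totally isotropic subspace.
Then $m$ is the only probability measure on $X$ invariant under
$U_R=\exp(R\wedge R^\perp)$.
\end{Cor}

\begin{proof}
Let $b\in G$ act by $p^{-2}$ on $R$, by $p^2$ on a dual totally isotropic subspace,
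and trivially on the orthogonal complement of both. The space expanded by $\Ad(b)$
is $R\wedge R^\perp$. Let $\fp$ be the sum of the other eigenspaces. If $\mu$ is
$U_R$-invariant, so is $\mu_i=b^{-i}\mu$. As $X$ is compact, Lemma~\ref{lem:thick}
gives $\mu=b^i\mu_i\to m$.
\end{proof}

\section{The dynamical theorem for shapes}\label{sec:shapes}

\begin{Prop}\label{prop:shapes}
Let $M_i$ be lattices in positive definite rational spaces $V_i$ of dimension
$d\geq3$. Suppose that $\delta(M_i)\to\infty$ and that each $V_i$ is isotropic over
$\Q_p$. Then the law of $[h^{-1}M_i]$ for Haar-random $h\in X_{V_i}$ converges to
$m$ on $\cS_d$.
\end{Prop}

Here $\G=\SL_d$. To $x=g\G(\Q)$ we attach the lattice
$g_\infty(g^{-1}\Z^d)\subset\R^d$. Its shape defines a continuous map $X\to\cS_d$
that sends $m$ to $m$.

\subsection{Non-escape of mass}
We use a height inequality of the kind introduced in \cite{EMM}; compare \cite{BQ}.

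\begin{Lem}\label{lem:tight}
In situation \textup{(A)}, the compactly supported $H$-invariant probability
measures on $X$ form a tight family.
\end{Lem}

\begin{proof}
Let $F\subset\Q^d$ be a subspace of dimension $j$, and let $w$ span $\wedge^jF$.
The covolume of $g_\infty(F\cap g^{-1}\Z^d)$ is $\cov_g(F)=\prod_v\|g_vw\|_v$, a
product over all places. For $0<j<d$ and $x=g\G(\Q)$ put
\[
\beta_F(g)=-\frac{\log\cov_g(F)}{j(d-j)},\qquad
\beta(x)=\max\big(0,\max_F\beta_F(g)\big).
\]
By Mahler's criterion the continuous function $\beta$ is proper.

Call $F$ \emph{critical} if $\beta_F(g)>(1-d^{-2})\beta(x)$. There is at most one
critical subspace in each dimension. Indeed, let $F\neq F'$ have dimension $j$, and
write $\dim(F+F')=j+s$. The standard inequality
$\cov_g(F\cap F')\cov_g(F+F')\leq\cov_g(F)\cov_g(F')$ gives
\[
j(d-j)\big(\beta_F(g)+\beta_{F'}(g)\big)\leq\big(2j(d-j)-2s^2\big)\beta(x).
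\]

Let $|t|\geq p$ and $\kappa\in K$. Multiplying $g$ on the left by $u(t)\kappa$
changes each $\beta_F$, and hence $\beta$, by at most $C_0\log|t|$ for a constant
$C_0$. The representation $\wedge^j\Q_p^d$ has no $H$-fixed vectors. Split it into
irreducibles and apply Lemma~\ref{lem:growth} to the largest component of $g_pw$.
Given $\eta>0$, we get for all $|t|$ large in terms of $\eta$ that
\[
\beta_F(u(t)\kappa g)\leq\beta_F(g)-d^{-2}\log|t|+C_\eta
\]
outside a set of $\kappa$ of measure $\eta$.

Suppose that $\beta(x)\geq d^2(C_0+1)\log|t|$. Then every non-critical $F$
satisfies $\beta_F(u(t)\kappa g)\leq\beta(x)-\log|t|$. Since fewer than $d$
subspaces are critical, $\beta$ drops by at least $d^{-2}\log|t|-C_\eta$ outside a
set of $\kappa$ of measure $d\eta$. Fix $\eta$ small and then $t$ large. The
increment $\beta(u(t)\kappa x)-\beta(x)$ is now bounded, and its mean over $K$ is
at most $-1$ once $\beta(x)$ is large. Consequently
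\[
\int_K\beta(u(t)\kappa x)^2\de\kappa\leq\beta(x)^2-2\beta(x)+C_1
\qquad\text{for all }x\in X.
\]
Integrating against a compactly supported $H$-invariant probability measure $\mu$
gives $\int\beta\de\mu\leq C_1/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:shapes}}
We may pass to subsequences freely. Identify $M_i$ with $\Z^d$, carrying a form
$q_i$. As $p$ is odd, $q_i\circ a_i^{-1}$ is diagonal for some
$a_i\in\SL_d(\Z_p)$. Non-degenerate diagonal forms over $\Q_p$ fall into finitely
many classes under scalars and diagonal elements of $G$, because $2d$-th powers
have finite index in $\Q_p^\times$. So we may assume that
$q_i\circ(a_i^{-1}b_i)$ is proportional to a fixed diagonal form $q_0$, for
suitable diagonal $b_i\in G$. This isotropic form puts us in situation (A).

Define $g_i\in\G(\A)$ as follows. Put $g_{i,p}=b_i^{-1}a_i$, choose $g_{i,\infty}$
with $\|g_{i,\infty}(\cdot)\|^2$ proportional to $q_i$, and let the other
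components be trivial. Let $Y_i$ and $\mu_i$ be the images of $X_{V_i}$ and of its
Haar measure under $h\mapsto g_ih\G(\Q)$. They are $H$-invariant, and $(\mu_i)$ is
tight by Lemma~\ref{lem:tight}. The point $b_ig_ih\G(\Q)$ has shape $[h^{-1}M_i]$.
It therefore suffices to show that $b_i\mu_i\to m$.

Suppose first that $b_i\to\infty$. We may assume that the absolute values of the
diagonal entries of $b_i$ are ordered in the same way for all $i$. Then $\Ad(b_i)$
is uniformly bounded on the space $\fp$ of traceless matrices that are triangular
for this order. Since $q_0$ is diagonal, $\fp+\fh=\fg$. So Lemma~\ref{lem:thick}
applies.

Otherwise we may assume that $b_i\to b$ and $\mu_i\to\mu$. We check $(*)$. Suppose
that for infinitely many $i$ we have $z_ig=g_ih_i\gamma_i$, where $g$ is fixed,
$z_i\to1$ in $Z$, $h_i\in\Spin_{V_i}(\A)$ and $\gamma_i\in\G(\Q)$. Looking at the
place $p$, we see that the rational forms $q_i\circ\gamma_i$ are all proportional
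to $q_0\circ g_p$, and hence to one another. For large $i$ the lattice
\[
\gamma_i^{-1}h_i^{-1}\Z^d=g^{-1}z_i^{-1}g_i\Z^d=g^{-1}b^{-1}\Z^d
\]
does not depend on $i$. With the form $q_i\circ\gamma_i$ it is isometric to
$h_i^{-1}M_i$. So $\delta(M_i)$ takes one value infinitely often, which is false.

Thus Proposition~\ref{prop:key} applies. As $\fr$ is irreducible, \eqref{eq:haar}
gives $\nu_x=m$ almost everywhere. Hence $\mu=m$ and $b_i\mu_i\to m$. \qed

\section{The dynamical theorem for subspaces}\label{sec:subspaces}

From now on $\G=\Spin_Q$, so $X$ is compact. To a pair
$(g,L)\in\G(\A)\times\Gr(\Q)$ we attach the lattices
\begin{equation}\label{eq:MM}
M=L\cap g^{-1}\Z^n,\qquad M'=L^\perp\cap g^{-1}\Z^n.
\end{equation}

\begin{Prop}\label{prop:subspaces}
Let $k\geq2$ and $n-k\geq3$. Let $(g_i,L_i)$ be pairs with $\disc(M_i)\to\infty$
such that $L_i$ and $L_i^\perp$ are isotropic over $\Q_p$. Let $f\in C(X)$, and let
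$\phi_i$ and $\psi_i$ be uniformly bounded measurable functions on $X_{L_i}$ and
$X_{L_i^\perp}$. Then
\[
\int_{X_{L_i}}\int_{X_{L_i^\perp}}
\big(f(g_ihh')-m(f)\big)\,\phi_i(h)\,\psi_i(h')\de h'\de h\longrightarrow0.
\]
\end{Prop}

Let $Y_i$ and $\mu_i$ be the images of $X_{L_i}\times X_{L_i^\perp}$ and of its
Haar measure under $(h,h')\mapsto g_ihh'\G(\Q)$. Put $E_i=g_{i,p}L_i\subset\Q_p^n$.
Passing to a subsequence, we assume that $\mu_i\to\mu$ and that $E_i\to E$ in
$\Gr(\Q_p)$. Let $J$ be the group of all limits of convergent sequences
$s_i\in\Spin_{E_i}(\Q_p)$. Define $J'$ in the same way from $E_i^\perp$. Both
groups preserve $\mu$.

\subsection{Individual equidistribution}

\begin{Lem}\label{lem:individual}
The groups $J$ and $J'$ are unbounded, and $\mu=m$.
\end{Lem}

\begin{proof}
\textsc{Case 1: $R=E\cap E^\perp\neq0$.}
For $v\in R$ and $w\in E$, the element $v\wedge w$ is nilpotent and is a limit of
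elements of $\wedge^2E_i$. Their eigenvalues tend to $0$, so their exponentials are
eventually defined and converge to $\exp(v\wedge w)$. Thus $\exp(v\wedge w)\in J$.
Likewise $\exp(v\wedge w)\in J'$ for $w\in E^\perp$. Since $E$ and $E^\perp$ have
dimension at least $2$, both groups are unbounded. Since $E+E^\perp=R^\perp$, these
elements generate $U_R$. Corollary~\ref{cor:horo} gives $\mu=m$.

\textsc{Case 2: $E$ is non-degenerate.}
The $G$-orbit of $E$ is open, so $E_i=\epsilon_iE$ for large $i$, with
$\epsilon_i\to1$ in $G$. In particular $E$ and $E^\perp$ are isotropic. The groups
$J$ and $J'$ contain their spin groups and are therefore unbounded. Replacing $g_i$
by $\epsilon_i^{-1}g_i$ changes neither $\mu$ nor, for large $i$, the lattice
$M_i$. So to find $\mu$ we may assume that $E_i=E$. We are then in situation (B).

We check $(*)$. Suppose that for infinitely many $i$ we have
$z_ig=g_ih_i\gamma_i$, where $g$ is fixed, $z_i\to1$ in $Z$,
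$h_i\in\Spin_{L_i}(\A)\Spin_{L_i^\perp}(\A)$ and $\gamma_i\in\G(\Q)$. For large
$i$,
\[
(\gamma_i^{-1}L_i)\otimes\Q_p=g_p^{-1}E,\qquad
\gamma_i^{-1}h_i^{-1}g_i^{-1}\Z^n=g^{-1}\Z^n.
\]
So the intersection $\gamma_i^{-1}h_i^{-1}M_i$ of this rational subspace and this
lattice does not depend on $i$. This contradicts $\disc(M_i)\to\infty$.

By Proposition~\ref{prop:key} and Schur's lemma, for almost every $x$ we have
\[
\fs_x\cap\fr=E_x\wedge E^\perp\quad\text{with}\quad 0\neq E_x\subset E.
\]
An element $s\in\Spin_E(\Q_p)$ commutes with $H$ and preserves $\mu$. So
$E_{sx}=sE_x$, and the law of $E_x$ is $s$-invariant.

We now argue as in Furstenberg's proof of the Borel density theorem \cite{Fu}.
Suppose that $s$ is diagonalizable on $E$ with powers of $p$ as eigenvalues. Every
forward orbit of $s$ on the subspaces of $E$ converges to a fixed point. By
Poincar\'e recurrence, the law of $E_x$ is supported on the closed set of such
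fixed points. As $E$ is isotropic, these elements $s$ generate a Zariski dense
subgroup of $\Spin_E$. So almost every $E_x$ is $\SO_E$-invariant. Thus either
$E_x=E$, or $k=2$ and $E_x$ is an isotropic line $R$.

If $E_x=E$, then $\nu_x=m$ by \eqref{eq:haar}. If $E_x=R$, the stabilizer of
$\nu_x$ meets $U_R=\exp(R\wedge E^\perp)\simeq E^\perp$ in an open $H$-invariant
subgroup. Such a subgroup contains every isotropic line of $E^\perp$, because some
element of $H$ expands that line. These lines span $E^\perp$. So $\nu_x$ is
$U_R$-invariant, and $\nu_x=m$ by Corollary~\ref{cor:horo}. Hence $\mu=m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:subspaces}}
What follows is the disjointness trick of \cite[\S4.1]{AMW}, carried out with the
Cauchy--Schwarz inequality so that $\phi_i$ and $\psi_i$ may be arbitrary. We take
all functions to be real and bounded by $1$.

Let $F\in C(X)$ have $m(F)=0$, and let $\varepsilon>0$ and $T>1/\varepsilon$. By
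mixing, each of the unbounded groups $J$ and $J'$ contains elements
$s_1,\dots,s_T$ with
\begin{equation}\label{eq:mix}
\frac1{T^2}\sum_{a,b}\big|m\big((F\circ s_a)(F\circ s_b)\big)\big|
\leq\varepsilon\|F\|_\infty^2+\varepsilon.
\end{equation}

We first claim that for every $F\in C(X)$,
\begin{equation}\label{eq:fiber}
\int\Big|\int F(g_ihh')\de h'-m(F)\Big|\de h\longrightarrow0.
\end{equation}
We may assume that $m(F)=0$. Choose the $s_a$ in $J'$ and put
$\tilde F=\frac1T\sum_aF\circ s_a$. The inner integral is invariant under
$\Spin_{E_i^\perp}(\Q_p)$, so replacing $F$ by $\tilde F$ changes it by $o(1)$,
uniformly in $h$. Since $\mu_i\to m$, the upper limit in \eqref{eq:fiber} is at
most $m(|\tilde F|)$. By \eqref{eq:mix} this is $O_F(\sqrt\varepsilon)$, which
proves the claim.

Now assume that $m(f)=0$, and let $I_i$ be the integral in the proposition. Choose
the $s_a$ in $J$, for $F=f$. Write $s_a=\lim_ig_it_{a,i}g_i^{-1}$ with
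$t_{a,i}\in\Spin_{L_i}(\Q_p)$. The substitutions $h\mapsto t_{a,i}h$ give
\[
I_i=\iint\Big(\frac1T\sum_af(s_ag_ihh')\,\phi_i(t_{a,i}h)\Big)\psi_i(h')
\de h'\de h+o(1).
\]
Put $F_{ab}=(f\circ s_a)(f\circ s_b)$. By Cauchy--Schwarz,
\[
|I_i|^2\leq\frac1{T^2}\sum_{a,b}\int\Big|\int F_{ab}(g_ihh')\de h'\Big|\de h+o(1).
\]
By \eqref{eq:fiber} and \eqref{eq:mix}, we get $\limsup|I_i|^2\leq2\varepsilon$.
\qed

\part{From orbits to the main theorem}

\section{Discriminants}\label{sec:disc}

\begin{Lem}\label{lem:disc}
Let $D=D_i$ be as in Theorem~\ref{thm:main}, and let $(g,L)$ be a pair with
$\disc(M)=D$ in the notation \eqref{eq:MM}. Let $M''$ be either $M$ or $M'$. Then
$\delta(M'')\geq\Delta^{-n}D^{[k_0]}$, and $M''\otimes\Q_p$ is isotropic. If $M''$
has rank two, then $-\delta(M'')$ is a non-zero square modulo $p$.
\end{Lem}

\begin{proof}
The lattice $\Lambda=g^{-1}\Z^n$ is integral of discriminant $\Delta$. Put
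$D'=\disc(M')$ and $I=[\Lambda:M\oplus M']$, so that $DD'=I^2\Delta$. Orthogonal
projection embeds $\Lambda/(M\oplus M')$ in $M^\#/M$, where $M^\#$ is the dual
lattice. Hence $I\mid D$, and likewise $I\mid D'$. So
\[
D=Ia,\qquad D'=Ia',\qquad aa'=\Delta
\]
with positive integers $a,a'$.

Let $d$ be the rank of $M''$. Suppose that $d>n/2$, and extend a basis of $M''$ to
a basis of $\Lambda$. Each term in the expansion of the Gram determinant contains
an entry from the block of $M''$. So $c(M'')\mid\Delta$, and
$\delta(M'')\geq D\Delta^{-1-d}\geq D\Delta^{-n}$.

If $d\leq n/2$, then $d=k_0$. Note that $D^{[d]}$ is the least positive integer in
$D(\Q^\times)^d$. This class contains $\delta(M)$ if $M''=M$, and it contains
$\delta(M')\,a(a')^{d-1}$ if $M''=M'$. In both cases
$D^{[d]}\leq\Delta^d\delta(M'')$.

Forms in at least five variables are isotropic over $\Q_p$. If $d\leq4$, then
$p\nmid D$, hence $p\nmid D'$, and $M''$ is unimodular at $p$. This gives isotropy
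for $d=3,4$. For $d=2$, the relation $DD'=I^2\Delta$ and the hypothesis show that
$-\disc(M'')$ is a non-zero square modulo $p$. Both remaining claims follow.
\end{proof}

\section{Proof of the main theorem from the dynamical versions}\label{sec:proof}

\subsection{Packets}
We use Weil's adelic unfolding, which makes a computation of weights unnecessary.
Let
\[
\cP_D=\{(g,L)\in\G(\A)\times\Gr(\Q):\disc(M)=D\}/\G(\Q),
\]
where $(g,L)$ is identified with $(g\gamma,\gamma^{-1}L)$. The point $g_\infty L$
of $\Gr(\R)$ and the shapes $[M]$ and $[M']$ are well defined on $\cP_D$. The map
$\cP_D\to X$ is a covering with finite fibers. Let $\lambda_D$ be the product of
Haar measure and counting measure, normalized to be a probability measure on
$\cP_D$.

Let $\mathbf A_L$ be either $\Spin_L\times\Spin_{L^\perp}$ or the preimage
$\mathbf S_L$ of $\SO_L\times\SO_{L^\perp}$ in $\G$. The \emph{packet} of $(g,L)$
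is the image of the compact space $\mathbf A_L(\A)/\mathbf A_L(\Q)$ under
$a\mapsto(ga,L)$. It lies in $\cP_D$. Let $\lambda_{g,L}$ be the image of the Haar
probability measure. For either choice of groups,
\begin{equation}\label{eq:unfold}
\lambda_D=\int\lambda_{g,L}\de\lambda_D(g,L).
\end{equation}

To see this, fix $L$ and let $\Gamma_L$ be its stabilizer in $\G(\Q)$. The part of
$\cP_D$ belonging to the orbit $\G(\Q)L$ is a union of packets in
$\G(\A)/\Gamma_L$, and on it $\lambda_D$ is Haar measure. The image $A$ of
$\mathbf A_L(\A)$ in $\G(\A)$ is normalized by $\Gamma_L$. So $A\Gamma_L$ is a
closed subgroup that contains $\Gamma_L$ as a cocompact lattice. Weil's integration
formula for $\Gamma_L<A\Gamma_L<\G(\A)$ is \eqref{eq:unfold}.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses will enter only through Lemma~\ref{lem:disc}, whose conclusions are
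symmetric in $L$ and $L^\perp$. Exchanging their roles if necessary, we may assume
that $n-k\geq3$. Let $D=D_i$. Let $F$, $\phi$ and $\psi$ be bounded continuous
functions on $\Gr(\R)$, $\cS_k$ and $\cS_{n-k}$.

\textsc{The first shape.}
We claim that
\begin{equation}\label{eq:first}
\int\phi([M])\de\lambda_D\longrightarrow m(\phi).
\end{equation}
Propositions~\ref{prop:shapes} and~\ref{prop:subspaces} and
Theorem~\ref{thm:linnik} concern arbitrary sequences. By Lemma~\ref{lem:disc}, they
therefore hold uniformly over the pairs in $\cP_{D_i}$. For $k\geq3$, the claim
follows from \eqref{eq:unfold} and Proposition~\ref{prop:shapes}.

For $k=2$ use the packets of $\mathbf S_L$. Since $\dim L^\perp\geq3$, the spinor
norm of $\SO_{L^\perp}$ is surjective at every prime. At almost all primes, the
spinor norms of the integral points of $\SO_L$ and of $\SO_{L^\perp}$ are exactly
the unit classes \cite[91:6, 92:5]{OM}. At the real place all spinor norms are
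trivial. So each element of $\SO_L(\A)$ can be completed to an element of
$\SO_L(\A)\times\SO_{L^\perp}(\A)$ of trivial spinor norm. In other words,
$\mathbf S_L(\A)\to\SO_L(\A)$ is onto. On a packet, the first shape is thus
distributed over the genus of $M$. Now \eqref{eq:unfold} and
Theorem~\ref{thm:linnik} give \eqref{eq:first}.

\textsc{The triple.}
Choose a compact open subgroup $K_f<\G(\A_f)$ that preserves $\Z^n$ and meets
$\G(\Q)$ trivially. Then $\G(\R)K_f$ maps injectively onto a compact open set
$\cU\subset X$. The part of $\cP_D$ above $\cU$ is $\G(\R)K_f\times\cH(D)$. For
$y\in\Gr(\R)$ define $f_y\in C(X)$ by
\[
f_y(g\G(\Q))=F(g_\infty^{-1}y)\quad(g\in\G(\R)K_f),\qquad f_y=0\text{ off }\cU.
\]
These functions form a compact subset of $C(X)$, and $m(f_y)=m(\cU)m(F)$. Put
\[
\Phi(g,L)=f_{g_\infty L}(g\G(\Q))\,\phi([M])\,\psi([M']).
\]
With a constant $c_D>0$ that does not depend on $F$, $\phi$ or $\psi$,
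\begin{equation}\label{eq:sum}
\int\Phi\de\lambda_D
=c_D\sum_{L\in\cH(D)}F(L)\,\phi([L(\Z)])\,\psi([L^\perp(\Z)]).
\end{equation}

On a packet of $\Spin_L\times\Spin_{L^\perp}$ the point $y=g_\infty L$ is constant.
By Proposition~\ref{prop:subspaces}, and Proposition~\ref{prop:shapes} applied to
$M'$,
\begin{align*}
\int\Phi\de\lambda_{g,L}
&=\iint f_y(ghh')\,\phi([h^{-1}M])\,\psi([(h')^{-1}M'])\de h'\de h\\
&=m(\cU)\,m(F)\,m(\psi)\int\phi([h^{-1}M])\de h+o(1),
\end{align*}
uniformly over $\cP_D$. Integrate this against $\lambda_D$, and use
\eqref{eq:unfold} and \eqref{eq:first}. We find that \eqref{eq:sum} converges to
$m(\cU)m(F)m(\phi)m(\psi)$. Dividing by the same limit for $F=\phi=\psi=1$ proves
the theorem.
\end{proof}

\appendix
\section{The power assumption}\label{app}

We show that Theorem~\ref{thm:main} fails if one only asks that the largest
$k_0$-power free divisor of $D_i$ tend to infinity. Take $(k,n)=(2,10)$, $p=7$ and
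\[
Q=5(x_1^2+3y_1^2)+24\sum_{j=2}^5(x_j^2+3y_j^2).
\]
Let $D=3\ell^2$ for a prime $\ell\equiv5\pmod{24}$. Then $-D$ is a non-zero square
modulo $7$, and the largest squarefree divisor of $D$ is $3\ell$. Write
$\ell=5+24(a_2^2+\dots+a_5^2)$ and $a=(1,a_2,\dots,a_5)$. The vectors
$(x,y)=(a,0)$ and $(0,a)$ span a plane in $\cH(D)$, so this set is not empty.

Let $L\in\cH(D)$ be arbitrary and let $q=Q|_{L(\Z)}$. Since $D$ is odd,
$(x_1,y_1)$ maps $L(\Z)$ onto $(\Z/2\Z)^2$, so $q$ takes odd values. Also
$c(L(\Z))$ is $1$ or $\ell$.

If it were $1$, then $q$ would be a primitive form and would properly represent an
integer $r$ prime to $6\ell$. Then $-3$ is a square modulo $r$, which forces
$r\equiv1\pmod3$. But $Q\equiv2x_1^2\pmod3$. So $q/\ell$ is an integral form of
determinant $3$ taking odd values, and it is equivalent to $x^2+3y^2$. All the
lattices $L(\Z)$ therefore have the same shape, for every $\ell$.

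\end{document}
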